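\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\g}{\mathfrak}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ia}{i\mathfrak a_{\mathbb R}^*}
\newcommand{\od}{{\bar 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\res}{res}

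\begin{document}

\title[Fourier inversion on symmetric superspaces]{Non-Euclidean Fourier inversion on symmetric superspaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A85; Secondary 17B10, 22E46, 43A90, 58A50}
\keywords{Helgason--Fourier transform, inversion formula, Harish-Chandra $c$-function, Riemannian symmetric superspace}

\begin{abstract}
We prove an inversion formula for the Helgason--Fourier transform on reductive symmetric superspaces of any rank, with or without a compact sector. It has the shape of Helgason's formula, with the unitary axis replaced by finitely many of its translates. The proof rests on a branching formula which computes, from the transform of a superfunction, the classical spherical transform of its restriction to the non-compact sector. For Riemannian superspaces of non-compact type, we express the residual term by the $c$-function and the Harish-Chandra series, and show that it vanishes if no root multiplicity is negative.
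\end{abstract}

\maketitle

\section*{Introduction}

On a Riemannian symmetric space $X=G/K$ of non-compact type, a test function $f$ is recovered from its non-Euclidean Fourier transform $\cF f$ by Helgason's formula \cite{H2}:
\begin{equation}\label{eq:helgason}
 |W|\,f(g\cdot o)=\int_{\ia}\frac{d\lambda}{\bc(\lambda)\bc(-\lambda)}\int_{K/M}\cF f(\lambda,gk)\,dk .
\end{equation}
On symmetric superspaces, which are the targets of the $\sigma$-models of disordered systems \cite{Z96}, this formula fails in general. Zirnbauer \cite{Z91} found a correction term for the hyperbolic superplane. Alldridge and Palzer \cite{AP17}, see also \cite{Pa}, determined the correction for the real super-hyperbolic spaces of all dimensions. These have rank one, and the proof analyses the boundary terms of polar coordinates case by case. As is pointed out in \cite{AP17}, there is a further obstacle in higher rank: the underlying manifold is usually a product $X_B\times X_F$ of a non-compact and a compact symmetric space. For Efetov's spaces, which are of this kind, Fourier expansions were derived in the physics literature \cite{Z92,MMZ}.

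In this paper, we invert the Fourier transform in any rank and in the presence of a compact sector. Our hypotheses cover the ten families of \cite{Z96}. We take the transform in the non-compact directions, so that its values are functions on a compact symmetric superspace $Y=M/L$ with underlying manifold $X_F$. The Plancherel density becomes an operator $\bp(\lambda)$ on $Y$. Our main result (Theorem~\ref{th:inv}) is
\begin{equation}\label{eq:intro}
 |W|\,f(g\cdot o)=\sum_{\nu\in\cN}\int_{\eps+\nu+\ia}d\lambda\int_{K/L}\bigl(Q_\nu(\lambda)\,g^{-1}\bp(\lambda)\cF f(\lambda)\bigr)(k)\,dk .
\end{equation}
Here, $\cN$ is the finite set of signed half sums of the odd positive roots, $\eps$ is small and generic, and the $Q_\nu(\lambda)$ are explicit polynomials in a Casimir element of the underlying Lie group, with $\sum_\nu Q_\nu=1$. If there is a compact sector, the formula applies to each Peter--Weyl component of $f$. If $Y$ has no odd directions, as for Efetov's spaces, the eigenvalues of $\bp(\lambda)$ are explicit products over roots (Proposition~\ref{prop:product}).

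Moving all contours to the same place gives the analogue of \eqref{eq:helgason} and a residual term, made up of integrals of lower dimension. For Riemannian superspaces of non-compact type, we compute its kernel from the $c$-function and the Harish-Chandra series (Theorem~\ref{th:res}). For the real super-hyperbolic spaces, this recovers the main theorem of \cite{AP17}. Already for the complex ones, a new feature appears: the Laplacian has Jordan blocks on the residual spectrum.

The proof uses no polar coordinates. Since $f(o)$ depends only on $f|_{X_B}$, it is given by the classical inversion formula on $X_B$. The task is thus to express the spherical transform of $f|_{X_B}$ by $\cF f$, which is done in Theorem~\ref{th:branch}. To that end, we realise the invariant pairing of two Verma modules twice, using an integral over $A\backslash X$ and one over $K/L$. Each produces one $c$-function.

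Several ingredients are borrowed. The product formula for the scalar $c$-function is due to Alldridge and Schmittner \cite{AS}, building on \cite{AP14}. The splitting of generic Verma modules over the even part is familiar from the theory of typical representations \cite{Go}. Odd integrations are encoded by elements of the enveloping algebra also in Sherman's ghost distributions \cite{Sh}. Our contour shifts follow Helgason, Rosenberg \cite{Ro}, and van den Ban and Schlichtkrull \cite{BS}. For Weyl-invariant functions and root systems of type $BC$, an inversion formula allowing certain negative multiplicities was proved by Honda, Oda, and Shimeno \cite{HOS}.

Two questions remain open here. We do not decompose the residual term into indecomposable representations. When there is a compact sector, we obtain it as a finite sum of residue integrals, but do not evaluate these in closed form.

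Section~\ref{sec:pre} fixes the setting, Section~\ref{sec:branch} proves the branching formula, and Section~\ref{sec:inv} contains the inversion formula and the study of the residual term.

\section{Preliminaries and notation}\label{sec:pre}

Supermanifolds, Lie supergroups, and Berezin integrals are understood as in \cite{AP14,AP17}. Thus, structure sheaves and Lie superalgebras are complex. Formulas involving group elements refer to $T$-valued points, and Koszul signs are suppressed. Groups act on functions by left translation.

\subsection{Symmetric superspaces}
Let $(\g g,\theta)$ be a reductive symmetric superpair \cite{AS}. That is, $\g g$ is a semisimple $\g g_{\bar0}$-module with even centre, and it carries a non-degenerate even supersymmetric form $b$, invariant under $\g g$ and the involution $\theta$. Let $\g g=\g k\oplus\g p$ be the eigenspace decomposition.

Let $G$ be a connected Lie supergroup to which $(\g g,\theta)$ integrates. We assume that $G_0=G_B\times G_F$, with $\theta$-stable factors whose Lie algebras are $b$-orthogonal. Here, $G_F$ is compact, and $G_B$ is reductive of Harish-Chandra class with Cartan involution $\theta$. Let $K_B=G_B^\theta$, let $K_F$ be open in $G_F^\theta$, and let $K$ correspond to $(K_B\times K_F,\g k)$. Then
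\[
 X=G/K,\qquad X_0=X_B\times X_F=G_B/K_B\times G_F/K_F .
\]
Let $o$ be the base point and $\g a_{\mathbb R}$ a Cartan subspace for $G_B$, with Weyl group $W$ and centraliser $M_B$ in $K_B$. As in \cite{AS}, we assume that the compact real form of $\g g_{\bar0}$ determined by $\theta$ generates a compact group of automorphisms of $\g g$. In particular, the set $\Sigma$ of roots of $\g a$ in $\g g$ is real. We also assume that $b$ is real on $\g a_{\mathbb R}$, and write $\ip\cdot\cdot$ for the dual form. It need not be definite.

Fix a positive system $\Sigma^+$, with nilpotent supergroups $N$ and $\bar N=\theta N$, and underlying groups $N_B$ and $\bar N_B$. Let $m_\alpha$ be the superdimension of $\g g^\alpha$, and split
\[
 \vr=\tfrac12\textstyle\sum_{\alpha>0}m_\alpha\alpha=\vr_B-\vr_1
\]
into the contributions of the even and the odd root spaces. Let $\g m$ be the orthogonal complement of $\g a$ in its centraliser, and let $M$ correspond to $(M_B\times G_F,\g m)$. Put $L=M\cap K$, $Y=M/L$, and $P=MAN$, with Lie superalgebra $\g q$. Then $Y_0=X_F$. Since $\g g=\g q+\g k$ and $\g q\cap\g k=\g l$, the Iwasawa decomposition of $G_B$ gives
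\[
 N\times A\times Y\cong X,\qquad K/L\cong G/P .
\]
Let $\chi$ be the character $|\mathrm{Ber}|(\mathrm{Ad}(\cdot)|_{\g n})$ of $M$. We have $\chi\circ\theta=\chi^{-1}$. Moreover, $\chi|_L=1$, since $L$ preserves the form $b(x,\theta y)$ on $\g n$.

The isotropy representations of $X$, $Y$, and $K/L$ preserve $b$, so these spaces have invariant Berezinian densities. Choose invariant densities on $A$, $Y$, and $N$, and put $d\bar n=\theta(dn)$. Integrals over $N$ and $\bar N$ are taken in exponential coordinates. We normalise the other densities by
\begin{equation}\label{eq:norm}
 \int_Xf=\int_A\int_Y\int_Nf(amn\cdot o)\,dn\,dm\,da,\qquad \int_{K/L}\Psi(k)\,dk=\int_{\bar N}\Psi(\bar n)\,d\bar n .
\end{equation}
Here, $\Psi$ is a density on $G/P$, that is, $\Psi(gman)=\chi(m)^{-1}a^{-2\vr}\Psi(g)$, with compact support in the cell $\bar NP/P$. This normalisation is meaningful even if $K/L$ has volume zero. The measure $d\lambda$ on $\ia$ and its translates is dual to $da$.

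\subsection{The Fourier transform and the $c$-operator}
A vector has \emph{type} $\tau$ if it is isotypic for the irreducible representation $\tau$ of $G_F$. Let $\cU$ be the $M$-module of $G_F$-finite superfunctions on $Y$. It is a union of finite-dimensional submodules, and each type has finite multiplicity. For $\lambda\in\g a^*$ and $\xi\in\cU$, define plane waves on $X$ by
\[
 e_{\lambda,\xi}(nam\cdot o)=a^{\vr-\lambda}\xi(m),\qquad \bar e_{\lambda,\xi}(\bar nam\cdot o)=a^{\lambda-\vr}\xi(m).
\]
Let $I_\lambda$ be the space of $G_F$-finite superfunctions $\psi$ on $G$ such that $\psi(glan)=a^{\lambda-\vr}\psi(g)$ for $l$ in $L$. It has the $K$-invariant functional
\[
 \ell(\psi)=\int_{K/L}\psi(k)\,dk .
\]
An $M$-endomorphism of $\cU$ acts on $I_\lambda$ through the functions $m\mapsto\psi(gm)$, and this action commutes with $G$.

\begin{definition}
The \emph{Helgason--Fourier transform} of a $G_F$-finite $f\in C_c^\infty(X)$ is
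\[
 \cF f(\lambda,g)=\int_A\int_Nf(gan\cdot o)\,a^{\vr-\lambda}\,dn\,da .
\]
With the involution $T\xi=(\chi\xi)\circ\theta$ of $\cU$, we put
\begin{equation}\label{eq:c}
\begin{gathered}
 (\bc(\lambda)\xi)(m)=\int_N\bar e_{-\lambda,\xi}(mn\cdot o)\,dn,\\
 \bc^*(\lambda)=T\bc(\lambda)T,\qquad \bp(\lambda)=\bc^*(\lambda)^{-1}\bc(-\lambda)^{-1}.
\end{gathered}
\end{equation}
\end{definition}

We have $\cF f(\lambda)\in I_\lambda$. Being the Fourier--Laplace transform of a test function on $A$, it is entire in $\lambda$. It decreases rapidly on tubes with bounded base, locally uniformly in $g$ and with all derivatives. Convergence, continuation, and invertibility in \eqref{eq:c} are proved in Lemma~\ref{lem:first}.

If $X_F$ is a point, every superfunction is $G_F$-finite. If $Y$ is a point, then $\cF f(\lambda,k)=\int_Xf(g)e^{(\lambda-\vr)(H(g^{-1}k))}$ is the transform of \cite{AP17}, and $\bc=\bc^*$ is the $c$-function of \cite{AS}.

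\subsection{Classical facts}
Let $e^B_\mu$, $\bar e^B_\mu$, $\bc_B$, $\bp_B$ be the corresponding scalar objects for $X_B$, normalised by $\bc_B(\vr_B)=1$. Give $K_B$ and $X_F$ mass one, and put $\phi^B_\mu=\int_{K_B}k\,e^B_\mu\,dk$. For $h\in C_c^\infty(X_B)$, we have \cite[Chapter III, Theorem 1.3]{H2}
\begin{equation}\label{eq:classical}
 |W|\,h(o)=\int_{\ia}\bp_B(\mu)\Bigl(\int_{X_B}h\,\phi^B_\mu\Bigr)d\mu .
\end{equation}

Write $\lambda_\alpha=\ip\lambda\alpha/\ip\alpha\alpha$, and $\lambda\gg0$ if $\Re\lambda_\alpha$ is large for all positive roots of $G_B$. We use the standard estimates for the Iwasawa projection. If $\bar n\cdot o=na\cdot o$ with $\bar n\in\bar N_B$, then $n$ and any fixed character of $a$ grow at most polynomially in $\bar n$. Moreover, for any given $d$,
\begin{equation}\label{eq:decay}
 |a^\lambda|\le C(1+|\bar n|)^{-d}\qquad(\lambda\gg0).
\end{equation}

A parameter is \emph{generic} if it avoids a suitable countable union of affine hyperplanes. A \emph{real denominator} is a product of affine functions on $\g a^*$ with real linear parts. A meromorphic function is \emph{tame} if on each tube with bounded base, its product with some real denominator is holomorphic and polynomially bounded. By the formulas of Gindikin--Karpelevi\v c and Stirling, $\bc_B^{-1}$ is tame, and $\bp_B$ is holomorphic on a tube around $\ia$.

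\section{A branching formula for the Fourier transform}\label{sec:branch}

Let $\cN$ be the set of all $\nu$ such that $-\nu-\vr_1$ is a weight of $\bigwedge\bar{\g n}_\od$. It consists of the sums $\frac12\sum\pm\alpha$ over the weights of $\g n_\od$, repeated according to multiplicity, so it is stable under $W$ and $-1$. Let $\Omega$ and $\Omega_B$ be the Casimir elements of $\g g$ and $\g g_B$ defined by $b$. Put
\begin{equation}\label{eq:Q}
 Q_\nu(\lambda)=\prod_{\nu'\in\cN\setminus\{\nu\}}\frac{\Omega_B-\kappa(\lambda-\nu')}{\kappa(\lambda-\nu)-\kappa(\lambda-\nu')},\qquad\kappa(\mu)=\ip\mu\mu-\ip{\vr_B}{\vr_B}.
\end{equation}
The denominators are real, and $\sum_\nu Q_\nu(\lambda)=1$ by Lagrange interpolation.

\begin{theorem}[Branching formula]\label{th:branch}
For every $G_F$-finite $f\in C_c^\infty(X)$, we have the identity of meromorphic functions
\begin{equation}\label{eq:branch}
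 \bp_B(\mu)\int_{X_B}f|_{X_B\times\{o\}}\,\phi^B_\mu=\sum_{\nu\in\cN}\ell\bigl(Q_\nu(\mu+\nu)\,\bp(\mu+\nu)\,\cF f(\mu+\nu)\bigr).
\end{equation}
\end{theorem}

The proof requires three lemmas.

\subsection{Generic Verma modules}
Let $V_\lambda=U(\g g)\otimes_{U(\g q)}\cU$, where $\g a$ acts on $\cU$ by $\lambda-\vr$ and $\g n$ by zero. Define $\bar V_\lambda$ in the same way, using $\theta\g q$ and $\vr-\lambda$. The assignments $u\otimes\xi\mapsto u\,e_{\lambda,\xi}$ and $u\otimes\xi\mapsto u\,\bar e_{\lambda,\xi}$ map these modules to $C^\infty(X)$. There is a unique invariant pairing $S$ of $V_\lambda$ with $\bar V_\lambda$ extending $\int_Y\xi\xi'$. An $M$-endomorphism of $\cU$ induces endomorphisms of both modules.

In the model $V_\lambda=U(\bar{\g n})\otimes\cU$, the action of $\g g$ is polynomial in $\lambda$, and the vectors of given weight and type form a finite-dimensional space. Rational dependence on $\lambda$ refers to this model.

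Let $Z^\nu_\lambda\subseteq V_\lambda$ be the space of $\g n_B$-invariants of weight $\lambda-\nu-\vr_B$, and $\bar Z^\nu_\lambda\subseteq\bar V_\lambda$ that of $\bar{\g n}_B$-invariants of the opposite weight. Let $E_\mu$ be the space of $N_B$-invariant, $G_F$-finite superfunctions on $X$ of weight $\mu-\vr_B$. Restriction to $\exp(\g n_\od)\cdot Y$ identifies $E_\mu$ with $\bigwedge\g n_\od^*\otimes\cU$.

\begin{lemma}\label{lem:verma}
Let $\lambda$ and $\mu$ be generic.
\begin{enumerate}
\item The modules $V_\lambda$ and $\bar V_\lambda$ embed into $C^\infty(X)$.
\item We have $V_\lambda=\bigoplus_\nu U(\g g_B)Z^\nu_\lambda$, and $S$ is non-degenerate on $Z^\nu_\lambda\times\bar Z^\nu_\lambda$.
\item We have $E_\mu=\bigoplus_\nu Z^\nu_{\mu+\nu}$. On each type, the projections onto the summands are rational in $\mu$, with real denominators.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\g n$-invariants of weight $\lambda-\beta-\vr$, the element $\Omega$ acts by $\ip{\lambda-\beta}{\lambda-\beta}-\ip\vr\vr+\Omega'$, for a fixed $\Omega'\in U(\g m)$. The $\g m$-module $U(\bar{\g n})\otimes\cU$ is locally finite and independent of $\lambda$, so $\Omega'$ has a fixed countable spectrum. The spectrum of $\Omega$ on $V_\lambda$ equals its spectrum on the generating subspace $\cU$. For $\beta\ne0$, the function $\ip{\lambda-\beta}{\lambda-\beta}-\ip\lambda\lambda$ is affine and non-constant. Hence, for generic $\lambda$, all $\g n$-invariants lie in $\cU$, and every non-zero submodule meets $\cU$. The same holds for $\bar V_\lambda$. This proves (i), and also that $S$ is non-degenerate.

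(ii) Order the weights of $\bigwedge\bar{\g n}_\od$ by height. By the Poincar\'e--Birkhoff--Witt theorem, $V_\lambda$ has a finite $\g g_B$-filtration whose quotients are induced from the spaces
\begin{equation}\label{eq:top}
 \bigl(\textstyle\bigwedge\bar{\g n}_\od\bigr)_{-\nu-\vr_1}\otimes\cU,\qquad\nu\in\cN,
\end{equation}
of highest weight $\lambda-\nu-\vr_B$. On the $\nu$th quotient, the eigenvalues of $\Omega_B$ are sums of $\kappa(\lambda-\nu)$ and Casimir eigenvalues of $M_B$. For generic $\lambda$, the countable sets of all such sums are disjoint for different $\nu$. So the filtration splits, and the top weight space of the $\nu$th summand is $Z^\nu_\lambda$. The same applies to $\bar V_\lambda$. Summands with different $\nu$ are orthogonal under $S$, and (ii) follows.

(iii) The spaces $Z^\nu_{\mu+\nu}$ lie in $E_\mu$ by (i). Their sum is direct, because for generic $\mu$, the spectra of $\Omega$ on the modules $V_{\mu+\nu}$ are disjoint. As a $G_F$-module, $Z^\nu_{\mu+\nu}$ is isomorphic to \eqref{eq:top}. Since $\bar{\g n}_\od\cong\g n_\od^*$, the sum has the same finite multiplicities as $E_\mu$, and so equals it.

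On each type in $E_\mu$, the element $\Omega$ acts by a matrix polynomial in $\mu$. Its eigenvalues on the $\nu$th summand have the form $\ip{\mu+\nu}{\mu+\nu}+\mathrm{const}$, with constants from a fixed finite set. The denominators of the spectral projections are products of differences of such eigenvalues for distinct $\nu$, and hence are real.
\end{proof}

Being kernels of polynomial matrices, $Z^\nu_\lambda$ and $\bar Z^\nu_\lambda$ have rational bases in each type. This allows us to continue the identities below meromorphically.

\subsection{Integration over $A\backslash X$}
The top power of the nilpotent ideal of $X$ is the sheaf of sections of the line bundle $G_0\times_{K_0}\bigwedge^{\mathrm{top}}\g p_\od^*$. As $K_0$ acts symplectically on $\g p_\od$, it has a non-zero $G_0$-invariant section $\omega$. We normalise it by $\int_X\omega h=\int_{X_0}h|_{X_0}$.

Fix a type $\tau$. Let $\varphi_\tau\in C^\infty(X_F)$ be the function of type $\tau$ such that $\int_{X_F}\varphi_\tau h=h(o)$ for all $h$ of the dual type $\tau^*$. By Lemma~\ref{lem:verma}, we may write
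\begin{equation}\label{eq:z}
 \omega\,e^B_\mu\varphi_\tau=\sum_{\nu\in\cN}z_\nu,\qquad z_\nu\in Z^\nu_{\mu+\nu},
\end{equation}
where $z_\nu$ has type $\tau$ and is rational in $\mu$.

\begin{lemma}\label{lem:first}
For $\lambda\gg0$, the integral in \eqref{eq:c} converges and defines an $M$-endomorphism of $\cU$, which is generically invertible. On each type, $\bc_B(\lambda-\vr_1)\bc(\lambda)^{-1}$ is rational with real denominator. In particular, $\bp$ is tame on each type. For $\lambda=\mu+\nu$ and $\bar z\in\bar Z^\nu_\lambda$ of type $\tau^*$, we have
\begin{equation}\label{eq:first}
 S\bigl(z_\nu,\bc(-\lambda)\bar z\bigr)=\bc_B(-\mu)\,\bar z(o).
\end{equation}
\end{lemma}

\begin{proof}
For superfunctions $w$, $\bar w$ of opposite $\g a$-weights, put
\[
 (w,\bar w)=\int_{A\backslash X}w\bar w=\int_Y\int_N(w\bar w)(mn\cdot o)\,dn\,dm .
\]
We use this for $w\in V_\lambda$ and $\bar w\in\bar V_{\lambda'}$, where $\lambda-\lambda'$ and the degrees in $U(\g g)$ are bounded, and $-\lambda\gg0$.

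To see convergence, decompose $\mathrm{Ad}(nam)^{-1}x$, for $x\in\g g$, along $\g g=\g n\oplus\g a\oplus(\g m\cap\g p)\oplus\g k$. This shows that $\g g$ acts on $N\times A\times Y$ by vector fields whose coefficients are sums of products of polynomials on $N$, characters of $A$, and elements of $\cU$. The same holds for $\bar N\times A\times Y$. Hence, on $M_0N_B\cdot o$, the derivatives of $w$ of bounded order grow polynomially. Those of $\bar w$ are bounded by a polynomial times $|\bar e^B_{\lambda'}(n\cdot o)|$. The degrees depend neither on $\lambda$ nor on the types. By \eqref{eq:decay}, the integrand and its derivatives of bounded order therefore decay faster than any prescribed power. This also proves the convergence of \eqref{eq:c}, whose $M$-equivariance is clear.

Next, let $x\in\g g$ be a weight vector such that the weights of $x,w,\bar w$ add up to zero. The vector field $w\bar w\cdot x$ is then $A$-invariant, with divergence $x(w\bar w)$. By \eqref{eq:norm}, the density on $X=A\times(M\times_LN)$ is a product. The $A$-component of the vector field is constant along $A$, so $x(w\bar w)$ is the divergence of a decaying vector field on $M\times_LN$. Thus,
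\[
 (xw,\bar w)=-(w,x\bar w).
\]
Now let $\bar w=u\,\bar e_{\lambda',\xi}$ with $u\in U(\g n)$. Moving $u$ to the left replaces $w$ by a vector of weight $\lambda'-\vr$. If $\lambda'\neq\lambda$, this vector lies in $\bar{\g n}V_\lambda$, and so pairs to zero with $\bar e_{\lambda',\xi}$. If $\lambda'=\lambda$, it is some $e_{\lambda,\xi'}$, and $(e_{\lambda,\xi'},\bar e_{\lambda,\xi})=\int_Y\xi'\,\bc(-\lambda)\xi$. Therefore,
\[
 (w,\bar w)=\delta_{\lambda\lambda'}\,S\bigl(w,\bc(-\lambda)\bar w\bigr).
\]

Pair \eqref{eq:z} with $\bar z$. The restriction of $\bar z$ to $X_0$ is $\bar e^B_\mu$ times a function of type $\tau^*$ on $X_F$. So the left-hand side gives $\bc_B(-\mu)\bar z(o)$. This proves \eqref{eq:first} for generic $-\mu\gg0$.

Finally, take $\nu=-\vr_1$. Then $z_\nu=e_{\lambda,\xi_\tau}$, where $\xi_\tau\in\cU$ is rational with real denominator, by Lemma~\ref{lem:verma} (iii). For $\xi$ of type $\tau^*$, Equation \eqref{eq:first} reads
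\[
 \int_Y\xi_\tau\,\bc(-\lambda)\xi=\bc_B(-\lambda-\vr_1)\,\xi(o).
\]
Since $\tau$ is arbitrary, the kernel of $\bc(-\lambda)$ is an $M$-submodule of functions vanishing at $o$, and hence is zero. So $\bc(-\lambda)$ is invertible on each type, and
\[
 \bc_B(-\lambda-\vr_1)\bigl(\bc(-\lambda)^{-1}\xi\bigr)(o)=\int_Y\xi_\tau\,\xi .
\]
Apply this to the isotypic components of translates and derivatives of $\xi$. The values at $o$ of finitely many translates and derivatives form coordinates on a given type, so we obtain the asserted rationality. Equation \eqref{eq:first} now holds by continuation.
\end{proof}

\subsection{Integration over $K/L$}
Let $u\mapsto u^t$ be the antipode of $U(\g g)$. The formula
\[
 \ip\psi{u\otimes\xi}=\int_Y(u^t\psi)(m)\,\xi(m)\,dm
\]
defines an invariant pairing of $I_\lambda$ with $V_\lambda$. By \eqref{eq:norm}, we have
\begin{equation}\label{eq:Fpair}
 \ip{\cF f(\lambda)}w=\int_Xfw\qquad(w\in V_\lambda).
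\end{equation}

\begin{lemma}\label{lem:second}
There are $y_\nu\in Z^\nu_\lambda$ of type $\tau$, rational in $\lambda$, such that for all $\psi\in I_\lambda$ and $\bar z\in\bar Z^\nu_\lambda$ of type $\tau^*$,
\begin{gather}
 \ell\bigl(Q_\nu(\lambda)\psi\bigr)=\int_{K_B}\ip{k^{-1}\psi}{y_\nu}\,dk,\label{eq:y}\\
 \bc_B(\lambda-\nu)\,S(y_\nu,\bar z)=\bigl(\bc^*(\lambda)\bar z\bigr)(o).\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
Let $\g s$ be the orthogonal complement of $\g l$ in $\g k$. The exponential map identifies $K/L$ with $K_B\times_{M_B}\g s_\od$. Integration over the odd fibre is given by an even element $\gamma\in U(\g k)$, so that
\[
 \ell(\psi)=\int_{K_B}(\gamma^tk^{-1}\psi)(1)\,dk .
\]
Only finitely many types occur in $\gamma^tk^{-1}\psi$. On these, evaluation at $1$ is integration over $Y$ against some $\xi\in\cU$. Thus, the integrand is $\ip{k^{-1}\psi}y$, where $y$ is the component of type $\tau$ of $\gamma\otimes\xi$.

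The integral does not change if we alter $y$ by an element of $\g k_BV_\lambda$, or average it over $M_B$. For $x\in\bar{\g n}_B$, we have $xw\equiv-(\theta x)w$ modulo $\g k_BV_\lambda$, and the right-hand side has higher weight. By Lemma~\ref{lem:verma} (ii), we therefore find $M_B$-invariant $y_\nu\in Z^\nu_\lambda$ such that
\begin{equation}\label{eq:ell}
 \ell(\psi)=\sum_\nu\int_{K_B}\ip{k^{-1}\psi}{y_\nu}\,dk .
\end{equation}
This reduction takes place in a fixed finite-dimensional subspace of $U(\bar{\g n})\otimes\cU$. So the $y_\nu$ can be chosen rational, and \eqref{eq:ell} holds for $\psi$ of class $C^r$, with $r$ independent of $\lambda$. Since $\Omega_By_\nu=\kappa(\lambda-\nu)y_\nu$, Equation \eqref{eq:y} follows.

To prove \eqref{eq:second}, we may assume that $\lambda\gg0$. On the open cell $\bar NP$, put
\[
 \one_\xi(\bar nman)=a^{\lambda-\vr}\xi(m),\qquad\one_{u\otimes\xi}=u\,\one_\xi\quad(u\otimes\xi\in\bar V_\lambda).
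\]
By the uniqueness of $S$, we have $\ip{\one_{\bar w}}w=S(w,\bar w)$. Each $u\one_\xi$ has the form $a^{\lambda-\vr}\sum_ip_i(\bar n)\xi_i(m)$, with polynomials $p_i$ of degree bounded independently of $\lambda$. By \eqref{eq:decay}, the derivatives of $\one_\xi$ up to any prescribed order thus tend to zero at the boundary of the cell. So the extension of $\one_\xi$ by zero is as differentiable as we need.

For the same reason, \eqref{eq:norm} applies to the density $\Psi$ that agrees with $\one_\xi$ on $K$. Indeed, multiply by dilates of a cut-off function on $\bar N$. Their $U(\g g)$-derivatives are uniformly of polynomial growth, so both sides converge to the expected limits. If $\bar n=kman$, then
\[
 \Psi(\bar n)=\chi(m)^{-1}a^{-2\vr}\,a^{\vr-\lambda}\xi(m^{-1})=e_{-\lambda,\chi\xi}(\bar n^{-1}\cdot o).
\]
Inverting $\bar n$ and applying $\theta$, we obtain
\[
 \ell(\one_\xi)=(\bc(\lambda)T\xi)(o)=(\bc^*(\lambda)\xi)(o).
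\]
The function $g\mapsto\ell(g^{-1}\one_\xi)$ is right $K$-invariant and left $\bar N$-invariant. At $am$, it has the value $a^{\lambda-\vr}(\bc^*(\lambda)\xi)(m)$. So it equals $\bar e_{\lambda,\bc^*(\lambda)\xi}$, and differentiation at $g=1$ gives
\begin{equation}\label{eq:ellone}
 \ell(\one_{\bar z})=(\bc^*(\lambda)\bar z)(o).
\end{equation}

We compute the same quantity by \eqref{eq:ell}. On the open cell of $G_B$, the function $g\mapsto\ip{g^{-1}\one_{\bar z}}{y_{\nu'}}$ is left $\bar N_B$-invariant and right $M_BN_B$-invariant. Its value at $a$ is $a^{\lambda-\nu'-\vr_B}S(y_{\nu'},\bar z)$. Its integral over $K_B$ is therefore $\bc_B(\lambda-\nu')S(y_{\nu'},\bar z)$. For $\nu'\ne\nu$, this vanishes for reasons of weight. Comparison with \eqref{eq:ellone} proves \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:branch}]
We may assume that $f$ has type $\tau^*$. Let $\lambda=\mu+\nu$. Replace $\bar z$ by $\bc(-\lambda)^{-1}\bar z$ in \eqref{eq:first}, and by $\bp(\lambda)\bar z$ in \eqref{eq:second}. This gives
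\[
 \bp_B(\mu)\,S(z_\nu,\bar z)=\bc_B(\mu)^{-1}\bigl(\bc(-\lambda)^{-1}\bar z\bigr)(o)=S\bigl(y_\nu,\bp(\lambda)\bar z\bigr).
\]
By Lemma~\ref{lem:verma} (ii), we conclude that $\bp_B(\mu)z_\nu=\bp(\lambda)^ty_\nu$, the transpose being taken with respect to $\int_Y$. Equations \eqref{eq:Fpair} and \eqref{eq:y} now yield
\[
 \bp_B(\mu)\int_{K_B}\Bigl(\int_X(k^{-1}f)\,z_\nu\Bigr)dk=\ell\bigl(Q_\nu(\lambda)\bp(\lambda)\cF f(\lambda)\bigr).
\]
Sum over $\nu$, and use \eqref{eq:z} and the definitions of $\omega$ and $\varphi_\tau$.
\end{proof}

\subsection{A product formula for the Plancherel density}
Assume in this subsection that no non-zero odd element of $\g p$ centralises $\g a$, that is, $Y=X_F$. Let $\g a_F$ be a complexified Cartan subspace for $X_F$. Then $\tilde{\g a}=\g a\oplus\g a_F$ is its own centraliser in $\g p$, so the pair has even type in the sense of \cite{AS}. Choose a positive system of $\tilde{\g a}$-roots compatible with $\Sigma^+$, with weighted half sum $\tilde\vr$. For $\Lambda\in\tilde{\g a}^*$, put
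\[
 c_\alpha(\Lambda)=\frac{2^{-\Lambda_\alpha}\Gamma(\Lambda_\alpha)}{\Gamma\bigl(\frac12(\Lambda_\alpha+\frac{m_\alpha}2+1)\bigr)\Gamma\bigl(\frac12(\Lambda_\alpha+\frac{m_\alpha}2+m_{2\alpha})\bigr)}
\]
if $\ip\alpha\alpha\ne0$, and $c_\alpha(\Lambda)=\ip\Lambda\alpha^{-m_\alpha/2}$ otherwise. Let $X^d$ be obtained from $X$ by replacing $X_F$ with its non-compact dual. By \cite[Theorem B]{AS}, the $c$-function of $X^d$ is a non-zero constant times the product of the $c_\alpha$ over all indivisible positive roots.

\begin{proposition}\label{prop:product}
On the irreducible summand of $\cU$ of lowest weight $-\varpi$, the operator $\bp(\lambda)$ is the scalar
\[
 C\prod_\alpha\frac1{c_\alpha(\Lambda)c_\alpha(-\Lambda)},\qquad\Lambda=(\lambda,\varpi+\tilde\vr|_{\g a_F}).
\]
The product is over the indivisible positive roots with $\alpha|_{\g a}\ne0$, and $C\ne0$ is independent of $\lambda$ and $\varpi$.
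\end{proposition}

\begin{proof}
For $n\in N_B$, the $Y$-component of $n\cdot o$ in $\bar N\times A\times Y$ is $o$. Hence $(\bc(-\lambda)\xi)(o)$ depends only on a finite jet of $\xi$. So $\bc(-\lambda)$ is an invariant differential operator on $X_F$. It is determined by an infinitesimal neighbourhood of $X_B$, and is thus the same for $X$ and $X^d$.

Write $\tilde\vr|_{\g a_F}=\vr_F+\vr_\chi$, where $\vr_F$ belongs to $X_F$ and $2\vr_\chi$ is the differential of $\chi$. Then $\vr_\chi$ is orthogonal to the roots of $X_F$. On the dual of $X_F$, the plane wave $\xi(\bar n_Fa_F)=a_F^{\sigma-\vr_F}$ is an eigenfunction of $\bc(-\lambda)$, with eigenvalue polynomial in $\sigma$. Moreover, $\bar e_{\lambda,\xi}$ is the scalar plane wave on $X^d$ with parameter $\Lambda=(\lambda,\sigma+\vr_\chi)$.

Integrate this plane wave first over $N$ and then over $N_F$. By Fubini's theorem, the eigenvalue is the quotient of the $c$-functions of $X^d$ and of the dual of $X_F$, taken at $-\Lambda$. This is a constant times $\prod_\alpha c_\alpha(-\Lambda)$. The summand in question corresponds to $\sigma=\varpi+\vr_F$. Finally, $T$ replaces $\sigma$ by $-\sigma-2\vr_\chi$, so that $\bc^*(\lambda)$ acts by the same constant times $\prod_\alpha c_\alpha(\Lambda)$.
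\end{proof}

\section{The inversion formula and its residual term}\label{sec:inv}

\subsection{Fourier inversion}
For $\eps\in\g a_{\mathbb R}^*$ and a family $\psi(\lambda)\in I_\lambda$, define the \emph{wave packet}
\[
 \cJ_\eps(\psi)(g\cdot o)=\int_{\eps+\ia}d\lambda\int_{K/L}\bigl(\bp(\lambda)\psi(\lambda)\bigr)(gk)\,dk .
\]
If $Y$ is a point, the invariance of the integral of densities on $G/P$ turns the inner integral into $\bp(\lambda)\int_{K/M}\psi(\lambda,k)e^{-(\lambda+\vr)(H(g^{-1}k))}dk$. So $\cJ_0$ is then the wave packet transform of \cite{AP17}.

\begin{theorem}[Fourier inversion formula]\label{th:inv}
Let $\eps\in\g a^*_{\mathbb R}$ be small and generic, and let $f\in C_c^\infty(X)$ be $G_F$-finite.
\begin{enumerate}
\item As superfunctions of $g$, and with absolutely convergent integrals,
\begin{equation}\label{eq:inv}
 |W|\,f(g\cdot o)=\sum_{\nu\in\cN}\int_{\eps+\nu+\ia}\ell\bigl(Q_\nu(\lambda)\,g^{-1}\bp(\lambda)\cF f(\lambda)\bigr)\,d\lambda .
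\end{equation}
In particular, $\cF$ is injective.
\item We have
\begin{equation}\label{eq:inv2}
 |W|\,f=\cJ_\eps(\cF f)+\cR f,
\end{equation}
where $\cR$ commutes with $G$, and $\cR f$ is a finite sum of integrals, over contours of dimension $\dim\g a-1$, of residues of the integrands in \eqref{eq:inv} along affine hyperplanes.
\item If $Y=X_F$, these hyperplanes have the form $\ip\lambda\alpha=\mathrm{const}$, with $\alpha\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The translates and derivatives of $f$ involve only finitely many types. On these, $\bp$ is tame by Lemma~\ref{lem:first}. So on any tube with bounded base, each integrand is a rapidly decreasing holomorphic function divided by a real denominator. This holds locally uniformly in $g$, with all derivatives. As there are countably many types, a generic $\eps$ avoids all poles, for all $f$.

Apply \eqref{eq:classical} to $f|_{X_B\times\{o\}}$, and move the contour to $\eps+\ia$. Insert \eqref{eq:branch}, and substitute $\lambda=\mu+\nu$ in the $\nu$th term. This gives \eqref{eq:inv} at $g=1$. Applying it to $u\,g_0^{-1}f$, for $u\in U(\g g)$ and $g_0\in G_0$, shows that all derivatives of the two sides agree on $G_0$. Hence they are the same superfunction.

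(ii) Move the real part of the $\nu$th contour from $\eps+\nu$ to $\eps$, along a polygonal path that crosses the real parts of the polar hyperplanes one at a time. By Cauchy's theorem in the transversal variable, each crossing contributes residue integrals as stated. The remaining integrals add up to $\cJ_\eps(\cF f)$, because $\sum_\nu Q_\nu=1$. Since $\cJ_\eps\circ\cF$ commutes with $G$, so does $\cR$.

(iii) For the poles of $\bp$, use Proposition~\ref{prop:product}. For those of $Q_\nu$, let $D\in U(\g g_B)^{K_B}$. Replacing $\psi$ by $D\psi$ multiplies the $\nu$th term of \eqref{eq:ell} by the Harish-Chandra eigenvalue of $D$ at $\lambda-\nu$. These eigenvalues separate $W$-orbits. In each factor of \eqref{eq:Q}, we may thus replace $\Omega_B$ and $\kappa$ by any such $D$ and its eigenvalue, without changing $\ell(Q_\nu(\lambda)\psi)$. So this functional is regular unless $\lambda-\nu\in W(\lambda-\nu')$ for some $\nu'\ne\nu$. The only hyperplanes in this set are translates of reflection hyperplanes.
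\end{proof}

\begin{remark}
Any $f\in C_c^\infty(X)$ is the sum, convergent in $C_c^\infty(X)$, of its $G_F$-isotypic components. Summing \eqref{eq:inv} over these inverts the transform of an arbitrary test function. Since $\cF f$ is a Euclidean Fourier transform of $\int_Nf(gn\cdot o)\,dn$, the theorem also inverts the horospherical Radon transform.
\end{remark}

\subsection{Riemannian superspaces of non-compact type}
From now on, assume that $Y$ is a point and that $b$ is positive definite on $\g a_{\mathbb R}$. Then $X_0=X_B$, and $\bc$ is the scalar function $C\prod_\alpha c_\alpha$.

The map $K/M\times A\to X$ is a local isomorphism where no root vanishes. Hence, a $K$-invariant superfunction is determined by its restriction to $A$, and the usual computation shows that $\Omega$ acts on this restriction by
\[
 \Delta=\Delta_{\g a}+\sum_{\alpha>0}m_\alpha\coth\alpha\;\partial_\alpha .
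\]
Let $\Phi_\lambda(a)=a^{\lambda-\vr}\sum_{\beta\in\mathbb N\Sigma^+}\Gamma_\beta(\lambda)a^{-\beta}$, $\Gamma_0=1$, be the \emph{Harish-Chandra series} solving $\Delta\Phi_\lambda=(\ip\lambda\lambda-\ip\vr\vr)\Phi_\lambda$. We shall see that it extends to the positive Weyl chamber $A^+$ of $G_B$.

As in \cite{AP17}, put $(f*R)(h)=\int_Xf(g)R(g^{-1}h)$ for $K$-biinvariant $R$. In higher rank, the kernel of $\cR$ needs a regularisation. So let $\zeta$ be the Fourier--Laplace transform of a rotation-invariant test function on $\g a_{\mathbb R}$, with $\zeta(0)=1$.

\begin{theorem}\label{th:res}
We have $\cR f=\lim_{s\to0+}f*R_s$, where $R_s$ is the smooth $K$-biinvariant superfunction given on $A^+$ by
\begin{equation}\label{eq:res}
 R_s(a)=\Bigl(|W|\int_{-\eta+\ia}-\sum_{w\in W}\int_{w\eps+\ia}\Bigr)\,\zeta(s\lambda)\,\frac{\Phi_\lambda(a)}{\bc(-\lambda)}\,d\lambda .
\end{equation}
Here, $\eta$ is a large multiple of a generic dominant vector. If $m_\alpha\ge0$ for all $\alpha\in\Sigma$, then $\cR=0$, and \eqref{eq:helgason} holds as it stands.
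\end{theorem}

We first rewrite the branching formula. Let $\phi_\lambda=\int_{K/M}k\,e_{\lambda,1}\,dk$ and $\phi^\nu_\lambda=Q_\nu(\lambda)\phi_\lambda=\int_{K_B}k\,y_\nu\,dk$, where $\tau$ is trivial. Then \eqref{eq:branch} says that
\begin{equation}\label{eq:branch2}
 \bp_B(\mu)\,\omega\phi^B_\mu=\sum_\nu\bp(\mu+\nu)\,\phi^\nu_{\mu+\nu}.
\end{equation}
The $\nu$th term is an eigenfunction of $\tilde\Omega=\Omega+\ip\vr\vr$, with eigenvalue $t_\nu=\ip{\mu+\nu}{\mu+\nu}$.

\begin{lemma}\label{lem:h}
The superfunction $h=\sum_\nu\int_{\eps+\nu+\ia}\zeta(s\lambda)\bp(\lambda)\phi^\nu_\lambda\,d\lambda$ is compactly supported and $K$-invariant.
\end{lemma}

\begin{proof}
Write $\zeta(s\lambda)=F(\ip\lambda\lambda)$, so that $F(z^2)$ is a Paley--Wiener function of one variable. Let $\sum_jq_j(\mu)t^j$ be the polynomial interpolating $F$ at the nodes $t_\nu$. The $q_j$ are entire, even, and $W$-invariant.

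Estimate the divided differences by Cauchy's formula on the boundary of the union of the unit discs around the nodes. We have $|\Re\sqrt{t_\nu}|\le|\Re\mu|+C$ and $1+|\mu|^2\le C(1+|t_\nu|)(1+|\Re\mu|^2)$. It follows that the $q_j$ are Paley--Wiener functions. By the classical Paley--Wiener theorem \cite[Chapter IV, \S7]{H1}, the function $h_j=\int_{\ia}q_j\phi^B_\mu\bp_B\,d\mu$ has compact support, and $\int_{X_B}h_j\phi^B_\mu=|W|q_j(\mu)$. Equation \eqref{eq:branch2} gives
\[
 h=\sum_j\tilde\Omega^j(\omega h_j),
\]
which is compactly supported and $K_0$-invariant.

Let $\lambda$ be generic and $w\in V_\lambda$. As in the proof of Lemma~\ref{lem:second}, the $K_B$-average of $w|_{X_B}$ has the form $\sum_\nu w_\nu\phi^B_{\lambda-\nu}$, where $\sum_\nu w_\nu=w(o)$. Hence,
\[
 \int_Xhw=|W|\sum_\nu w_\nu\sum_jq_j(\lambda-\nu)\ip\lambda\lambda^j=|W|\,\zeta(s\lambda)\,w(o).
\]
For $x\in\g k$, we have $(xw)(o)=0$, so $\int_X(xh)w=0$. By $K_0$-invariance, the same holds for the $K_0$-translates of $w$. Thus $\cF(xh)=0$, and $xh=0$ by Theorem~\ref{th:inv}.
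\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
Define $R_s(g)$ to be the value at $g^{-1}\cdot o$ of
\[
 h-\int_{\eps+\ia}\zeta(s\lambda)\bp(\lambda)\phi_\lambda\,d\lambda .
\]
It is $K$-biinvariant by Lemma~\ref{lem:h}, and $f*R_s\to\cR f$ by Theorem~\ref{th:inv} and dominated convergence. We compute it on $A^+$.

We have $\phi^\nu_\lambda|_{X_B}=b_\nu(\lambda)\phi^B_{\lambda-\nu}$, where $b_\nu(\lambda)=y_\nu(o)$. Recall the classical expansion $\phi^B_\mu(a^{-1}\cdot o)=\sum_w\bc_B(w\mu)\Phi^B_{w\mu}(a)$ on $A^+$ \cite[Chapter IV, \S5]{H1}. Insert it into $\phi_\lambda=\sum_\nu\phi^\nu_\lambda$. For generic $\lambda$, the exponents belonging to different $w$ are distinct, so the part with $w=1$ is itself an eigenfunction of $\Delta$. Its leading term comes from $\nu=-\vr_1$, and equals $\bc(\lambda)a^{\lambda-\vr}$ by \eqref{eq:second}. Therefore,
\begin{equation}\label{eq:Phi}
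 \bc(\lambda)\Phi_\lambda=\sum_\nu b_\nu(\lambda)\,\bc_B(\lambda-\nu)\,\Phi^B_{\lambda-\nu}.
\end{equation}
This extends $\Phi_\lambda$ to $A^+$. The decomposition \eqref{eq:branch2} into eigenfunctions is unique, so $\bp(\lambda)b_\nu(\lambda)=\bp(w\lambda)b_{w\nu}(w\lambda)$. It follows that
\begin{equation}\label{eq:expansion}
 \bp(\lambda)\,\phi_\lambda(a^{-1}\cdot o)=\sum_{w\in W}\frac{\Phi_{w\lambda}(a)}{\bc(-w\lambda)} .
\end{equation}
This accounts for the sum over $W$ in \eqref{eq:res}.

Next, $r_\nu(\mu)=\bp(\mu+\nu)b_\nu(\mu+\nu)/\bp_B(\mu)=z_\nu(o)$ is rational with real denominator. The function
\[
 r(\mu)=\sum_\nu\zeta(s(\mu+\nu))\,r_\nu(\mu)=\sum_jq_j(\mu)\,\bigl(\tilde\Omega^j\omega\phi^B_\mu\bigr)(o)
\]
is a $W$-invariant Paley--Wiener function. The classical contour shift \cite[Chapter IV, \S7]{H1} thus gives
\[
 h(a^{-1}\cdot o)=|W|\int_{-\eta+\ia}r(\mu)\,\frac{\Phi^B_\mu(a)}{\bc_B(-\mu)}\,d\mu .
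\]
By our choice of $\eta$, the contour is far from the walls and from the poles of all $r_\nu$. In the $\nu$th term, we may therefore move it by $-\nu$ and put $\lambda=\mu+\nu$. By \eqref{eq:Phi}, the integrands then add up to $\zeta(s\lambda)\Phi_\lambda(a)/\bc(-\lambda)$. This proves \eqref{eq:res}.

Now let all $m_\alpha\ge0$. Then every root has a non-zero even root space, so $A^+$ is the chamber of $\Sigma^+$. Let $\Re\lambda$ be bounded and lie in a small neighbourhood of the closed negative chamber. There, $\bc(-\lambda)^{-1}$ is holomorphic and polynomially bounded, by the product formula.

For $\Phi_\lambda$, we use Gangolli's argument. Write
\[
 \Phi_\lambda(a)\prod_{\alpha>0}(a^\alpha-a^{-\alpha})^{m_\alpha/2}=\sum_\beta A_\beta\,a^{\lambda-\beta}.
\]
The eigenvalue equation becomes $\ip\beta{\beta-2\lambda}A_\beta=\sum_{\gamma\ne0}d_\gamma A_{\beta-\gamma}$, where $\sum d_\gamma a^{-\gamma}$ is independent of $\lambda$ and converges absolutely on $A^+$. Since $b$ is positive definite, $|\ip\beta{\beta-2\lambda}|\ge\frac12|\beta|^2$. By induction, $|A_\beta|\le C_aa^\beta$ for each $a\in A^+$, uniformly in $\lambda$. So $\Phi_\lambda(a)$ is holomorphic and bounded.

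All contours in \eqref{eq:res} can now be moved to $\ia$, and $R_s=0$. As $\bp$ is holomorphic near $\ia$, we may also take $\eps=0$ in \eqref{eq:inv2}.
\end{proof}

\subsection{The case of rank one}
In rank one, no regularisation is needed. Let $\dim\g a=1$, $W=\{\pm1\}$, and $\alpha\in\Sigma^+\subseteq\{\alpha,2\alpha\}$. Choose $h_0$ with $\alpha(h_0)=1$, identify $\lambda$ with $\lambda(h_0)$, and let $da=dt$ for $a=e^{th_0}$.

\begin{corollary}\label{cor:rankone}
For all $f\in C_c^\infty(X)$, we have $2f=\cJ_0(\cF f)-f*R$. Here, $R$ is the smooth $K$-biinvariant superfunction given on $A^+$ by the finite sum
\[
 R(a)=2\sum_{z<0}\res_{\lambda=z}\frac{\Phi_\lambda(a)}{\bc(-\lambda)}+\res_{\lambda=0}\frac{\Phi_\lambda(a)}{\bc(-\lambda)} .
\]
\end{corollary}

\begin{proof}
The above bound for $\Phi_\lambda$ holds here for multiplicities of either sign. The poles of $\bc(-\lambda)^{-1}$ with $\Re\lambda\le0$ are real and finite in number, and the one at $0$ is at most simple. By \eqref{eq:expansion}, $\bp(\lambda)\phi_\lambda$ is therefore regular on $\ia$, so $\cJ_\eps(\cF f)=\cJ_0(\cF f)$.

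By its definition, $R_s$ is a finite sum of residues of the functions $\zeta(s\lambda)\bp(\lambda)\phi^\nu_\lambda$. So it converges in $C^\infty$ as $s\to0$. Applying the residue theorem to \eqref{eq:res} shows that the limit is $-R$.
\end{proof}

\begin{remark}
For real super-hyperbolic space, $\bc(-\lambda)^{-1}$ is a multiple of $\Gamma(\vr-\lambda)/\Gamma(-\lambda)$. Thus $R=0$ for $\vr\ge0$. For $\vr<0$, it is the sum of residues at the negative points of $\vr+\mathbb N$ which is denoted by $\cJ(1)$ in \cite{AP17}. Up to the normalisation of measures, this is the main theorem of that paper.

For complex super-hyperbolic space, with $\g g=\g{gl}(2+p|q)$ and $\g k=\g{gl}(1)\times\g{gl}(1+p|q)$, we have $m_\alpha=2(p-q)$, $m_{2\alpha}=1$, and $\vr=p-q+1$. Hence,
\[
 \bc(-\lambda)^{-1}=C\,\frac{2^{-\lambda}\,\Gamma\bigl(\frac12(\vr-\lambda)\bigr)^2}{\Gamma(-\lambda)} .
\]
So $R\ne0$ exactly when $\vr\le0$. The poles at the negative points $z\in\vr+2\mathbb N$ are double. The operator $\Omega-\ip\alpha\alpha(z^2-\vr^2)$ maps the residue at $z$ to a non-zero multiple of $\Phi_z$. Each of these poles therefore gives a Jordan block of length two for the Laplacian.
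\end{remark}

\end{document}
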